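\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Alpha invariant, degree and K-stability]
{Alpha invariant, anticanonical degree and K-stability of $\QQ$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the criterion of Tian and Odaka--Sano by replacing the dimension $n$ in the constant $n/(n+1)$ with a number $\nu\le n$ computed from local volumes and Seshadri constants. For a Fano manifold of degree $V$ with base point free anticanonical system, it follows that $\alpha\ge 1-1/(2+\log V)$ implies K-stability, whatever the dimension is. We also construct, in every large dimension $n$, a K-unstable Fano manifold with a finite group action such that $\alpha_G\ge n/(n+1)-O(n^{-5/4})$. Hence the best constant in Tian's equivariant criterion for manifolds is $1-(1+o(1))/n$.
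\end{abstract}

\maketitle

\section{Introduction}

The $\alpha$-invariant gives the best known sufficient condition for the K-stability of a Fano variety, and the constant in that condition involves only the dimension. In this paper we lower the constant by taking the degree into account, and we determine asymptotically how far it can be lowered for manifolds if the degree is ignored.

We work over $\CC$. Let $X$ be a $\QQ$-Fano variety of dimension $n$, that is, a klt projective variety with $-K_X$ ample, and put $V:=(-K_X)^n$. For a subgroup $G\subset\Aut(X)$ and a closed point $x\in X$, set
\[
\alpha_{G,x}(X):=\inf_{m,\Sigma}\lct_x\Big(X,\frac1m\Sigma\Big),\qquad
\alpha_G(X):=\inf_{x}\alpha_{G,x}(X),
\]
where $\Sigma$ runs over the $G$-invariant linear subsystems of $|-mK_X|$. We omit $G$ when it is trivial. For smooth $X$ and compact $G$, the number $\alpha_G(X)$ is Tian's invariant (see Demailly's appendix to \cite{CS08}).

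\begin{Fac}[Tian \cite{Tia87}]\label{fact:tian}
A Fano manifold with $\alpha_G(X)>\frac n{n+1}$ for a compact group $G$ has a K\"ahler--Einstein metric.
\end{Fac}

\begin{Fac}[Odaka--Sano {\cite[Theorem 1.4]{OS12}}]\label{fact:OS}
A $\QQ$-Fano variety with $\alpha(X)>\frac n{n+1}$ $($resp.\ $\ge\frac n{n+1})$ is K-stable $($resp.\ K-semistable$)$.
\end{Fac}

Fujita \cite{Fuj19a} showed that $\alpha(X)=\frac n{n+1}$ still gives K-stability when $X$ is smooth and $n\ge2$, and Liu--Zhuang \cite{LZ22} showed that this fails for singular $X$. Recently, following Liu--Wu \cite{LW26}, Wu--Zeng \cite{WZ26} found K-unstable $\QQ$-Fano varieties with $\alpha$ arbitrarily close to $\frac n{n+1}$ for each $n\ge3$. Thus a better constant for all $\QQ$-Fano varieties must depend on more than $n$. These examples are singular, so they do not decide how good the constant is for manifolds.

Our constant is defined as follows. Let $\hvol(x,X)$ be the normalized volume of $x\in X$. Let $\varepsilon_x$ be the Seshadri constant of $-K_X$ along the valuation which computes it (see Subsection \ref{subsec:sesh}), and put
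\[
\lambda_x:=n\big(V/\hvol(x,X)\big)^{1/n}.
\]
We always have $0<\varepsilon_x\le\lambda_x$. At a smooth point, $\varepsilon_x$ is the usual Seshadri constant and $\lambda_x=V^{1/n}$. Define
\[
\nu_x:=
\begin{cases}
n\cdot\dfrac{1-\varepsilon_x/\lambda_x}{1-\varepsilon_x/(n+1)}&\text{if }\lambda_x<n+1,\\[2mm]
n&\text{otherwise.}
\end{cases}
\]
Then $0\le\nu_x\le n$. Here is our main result.

\begin{Thm}\label{Thm:main}
Let $X$ be a $\QQ$-Fano variety. If
\[
\alpha_x(X)>\frac{\nu_x}{\nu_x+1}\qquad\Big(\text{resp. }\alpha_x(X)\ge\frac{\nu_x}{\nu_x+1}\Big)
\]
for every closed point $x\in X$, then $X$ is K-stable $($resp.\ K-semistable$)$. If the same holds with $\alpha_{G,x}(X)$ in place of $\alpha_x(X)$ for a reductive group $G\subset\Aut(X)$, then $X$ is K-polystable $($resp.\ K-semistable$)$.
\end{Thm}

\noindent
This contains Fact \ref{fact:OS}. We have $\nu_x<n$ exactly when $V<(1+\frac1n)^n\hvol(x,X)$. By Liu \cite{Liu18}, the weak form of this inequality holds at all points of a K-semistable variety. So, on any variety to which such a criterion can apply, the constant is lowered at every point where Liu's inequality is not an equality. By \cite{Fuj18}, a manifold other than $\PP^n$ has no such exceptional point, and the theorem of \cite{Fuj19a} is recovered as well.

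The gain can be large. Indeed, the dimension may be replaced by the logarithm of the degree.

\begin{Cor}\label{Cor:degree}
Let $X$ be a Fano manifold such that $|-K_X|$ is base point free, or more generally $\varepsilon_x\ge1$ for all $x$. Put $\nu:=(n+1)(1-V^{-1/n})$. If $\alpha(X)>\frac\nu{\nu+1}$, then $X$ is K-stable. In particular, $X$ is K-stable if
\[
\alpha(X)\ge1-\frac1{2+\log V}.
\]
Either condition on $\alpha_G(X)$, with $G$ reductive, implies K-polystability.
\end{Cor}

\begin{Ex}
{\rm(i)} For a smooth double cover of $\PP^n$ branched in degree $2n\ge4$, we have $V=2$, and $\frac\nu{\nu+1}<\frac12$ in every dimension.\\
{\rm(ii)} For a smooth hypersurface of degree $n+1$ in $\PP^{n+1}$, the number $\nu$ is about $\log n$.\\
{\rm(iii)} A smooth complete intersection of index one has $V\le2^n$. Hence $\frac\nu{\nu+1}\le\frac{n+1}{n+3}$.
\end{Ex}

These examples suggest that smoothness alone might allow a constant such as $1-\frac2n$ in Fact \ref{fact:tian}. Our second result shows that no constant $1-\frac cn$ with $c>1$ works in large dimension. It also shows that the order $1/\log V$ in the equivariant form of Corollary \ref{Cor:degree} is optimal.

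\begin{Thm}\label{Thm:sharp}
{\rm(i)} There is a constant $C$ such that, for every sufficiently large $n$, there are a K-unstable Fano manifold $X$ of dimension $n$ and a finite group $G\subset\Aut(X)$ with
\[
\alpha_G(X)\ge\frac n{n+1}-Cn^{-5/4}.
\]
{\rm(ii)} There are K-unstable Fano manifolds $X$ of arbitrarily large degree $V$, and finite groups $G\subset\Aut(X)$, with $\alpha_G(X)\ge1-10/\log V$.

In both cases $|-K_X|$ is base point free.
\end{Thm}

\begin{Cor}\label{Cor:best}
Let $c_n$ be the smallest constant which can replace $\frac n{n+1}$ in Fact \ref{fact:tian}. Then $\lim_{n\to\infty}n(1-c_n)=1$.
\end{Cor}

\begin{Rem}
We do not determine $c_n$ exactly. The group is essential to our proof of Theorem \ref{Thm:sharp}, and we do not prove the analogue of Corollary \ref{Cor:best} for trivial $G$. Nor do we know whether the hypothesis on $\varepsilon_x$ can be dropped from Corollary \ref{Cor:degree}.
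\end{Rem}

Theorem \ref{Thm:main} comes from a refinement (Theorem \ref{Thm:ineq}) of the inequality $S\le\frac n{n+1}T$ between the expected and the maximal vanishing orders of a valuation. That inequality underlies the valuative proof of Fact \ref{fact:OS} in \cite{FO18,Fuj19b,BJ20}. There are two steps. First, the sections which separate jets at $x$ have a small average vanishing order, by the local K-semistability theorem of Xu--Zhuang \cite{XZ21}. Second, the Brunn--Minkowski inequality transfers this information to all the sections. Counting jets in this context goes back to \cite{Fuj18,Liu18}. Barycenters of parts of an Okounkov body were used by Jin--Rubinstein--Tian \cite{JRT25}, and Abban--Zhuang \cite{AZ23} bounded stability thresholds by Seshadri constants in another way.

The manifolds in Theorem \ref{Thm:sharp} are double covers of toric manifolds. As in \cite{LZ22}, they are destabilized by a weighted blow up. Our use of Nadel vanishing together with representations of finite groups is in the spirit of Cheltsov--Shramov \cite{CS11}.

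Section \ref{sec:pre} collects definitions and known results. The two steps are carried out in Sections \ref{sec:first} and \ref{sec:second}. Section \ref{sec:ex} contains the construction, and Section \ref{sec:proofs} concludes the proofs.

\section{Preliminary}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:second}, $X$ is a klt projective variety of dimension $n$, $L$ is an ample $\QQ$-Cartier divisor and $V=L^n$. When $X$ is $\QQ$-Fano we take $L=-K_X$. The integer $m$ is always sufficiently divisible, and $R_m:=H^0(X,mL)$.

\subsection{Valuations and K-stability}
Let $E$ be a prime divisor on a resolution $\pi\colon X'\to X$, and let $A(E)=A_X(E)$ be its log discrepancy. Put
\[
T(E):=\sup\{t\mid\vol(\pi^*L-tE)>0\},\qquad
S(E):=\frac1V\int_0^\infty\vol(\pi^*L-tE)\,dt.
\]
These invariants extend by homogeneity to the divisorial valuations $v=c\cdot\ord_E$. By \cite{BJ20},
\begin{equation}\label{eq:basis}
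S(v)=\lim_{m\to\infty}\ \max_{\{f_j\}}\ \frac1{m\dim R_m}\sum_jv(f_j),
\end{equation}
where $\{f_j\}$ runs over the bases of $R_m$. We use K-stability only through the following criteria.

\begin{Fac}[\cite{Fuj19c,Li17}, {\cite[Corollary 4.14]{Zhu21}}]\label{fact:val}
A $\QQ$-Fano variety $X$ is K-semistable if and only if $A(E)\ge S(E)$ for all $E$. It is K-stable if $A(E)>S(E)$ for all $E$. If $G\subset\Aut(X)$ is reductive and $A(E)>S(E)$ $($resp.\ $\ge)$ for all $G$-invariant $E$, then $X$ is K-polystable $($resp.\ K-semistable$)$.
\end{Fac}

If $E$ is $G$-invariant, so are the subspaces $F_E^jR_m:=\{f\mid\ord_Ef\ge j\}$. Hence
\begin{equation}\label{eq:alphaT}
\alpha_{G,x}(X)\,T(E)\le A(E)\qquad\text{for all }x\in\pi(E).
\end{equation}

\subsection{Normalized volumes}
For a real valuation $v$ centered at a closed point $x$, put $\mathfrak a_k(v):=\{f\in\OO_{X,x}\mid v(f)\ge k\}$ and
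\[
\vol(v):=\lim_{k\to\infty}\frac{n!}{k^n}\dim\OO_{X,x}/\mathfrak a_k(v).
\]
Following Li \cite{Li18}, $\hvol(x,X)$ is the infimum of $A(v)^n\vol(v)$ over such $v$ with $A(v)<\infty$. A minimizer exists \cite{Blu18} and is unique up to scaling \cite{XZ21}. We denote by $v_x$ the minimizer with $A(v_x)=n$. If $x$ is a smooth point, then $v_x=\ord_x$.

Put $Q_k:=\OO_{X,x}/\mathfrak a_k(v_x)$. For another valuation $w$ centered at $x$, let $F_w^jQ_k$ be the image of $\mathfrak a_j(w)$ in $Q_k$. Xu and Zhuang proved that the minimizer is a K-semistable valuation. With our normalization, this reads as follows.

\begin{Fac}[{\cite[Section 3]{XZ21}}]\label{fact:XZ}
If $w$ is centered at $x$ and $A(w)<\infty$, then
\[
\lim_{k\to\infty}\frac1{k\dim Q_k}\sum_{j\ge1}\dim F_w^jQ_k\le\frac{A(w)}{n+1}.
\]
\end{Fac}

\subsection{Seshadri constants}\label{subsec:sesh}
Trivialize a multiple of $L$ near $x$. We define $\varepsilon_x$ as the supremum of the rational numbers $\varepsilon>0$ such that $R_m\to Q_{m\varepsilon}$ is surjective for all sufficiently divisible $m$. We put $\lambda_x:=(V/\vol(v_x))^{1/n}$, which agrees with the definition in the introduction.

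Comparing dimensions gives $\varepsilon_x\le\lambda_x$. Moreover $\varepsilon_x>0$, because $\mathfrak a_k(v_x)$ contains $\mathfrak m_x^{\lceil k/v_x(\mathfrak m_x)\rceil}$ and the $j$-th power of a very ample line bundle separates $j$-jets. At a smooth point, $\varepsilon_x$ is the usual Seshadri constant, and it is at least $1$ if $L$ is an ample and globally generated line bundle \cite[Theorem 5.1.17, Example 5.1.18]{Laz04}.

\subsection{Log discrepancies of forms}
Let $K$ be a function field of dimension $d$ over $\CC$, and let $\omega\neq0$ be a rational $d$-form. For $w=c\cdot\ord_E$ put $A_w(\omega):=c(1+\ord_E\omega)$. For the trivial valuation put $A_w(\omega):=0$. If $w$ has a center on a smooth model $Y$ of $K$, then
\[
A_w(\omega)=A_Y(w)+w(\mathrm{div}_Y\,\omega).
\]
A nonzero form $\dlog g_1\wedge\dots\wedge\dlog g_d$ has at most a simple pole along $E$, so $A_w\ge0$ on it. Equality holds if $g_1$ is a uniformizer and $g_2,\dots,g_d$ lift a transcendence basis of $\CC(E)$.

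Now let $w$ be a divisorial or trivial valuation of $K(u_1,\dots,u_a)$, where the $u_j$ are indeterminates. Its restriction to $K$ is again divisorial or trivial \cite[Lemma 4.1]{BHJ17}. Put
\[
\Omega:=\omega\wedge\dlog u_1\wedge\dots\wedge\dlog u_a,\qquad
\iota:=A_w(\Omega)-A_{w|_K}(\omega).
\]

\begin{Lem}\label{Lem:der}
We have $\iota\ge0$. If $\Theta$ is a polynomial of degree at most $k$ in the operators $u_j\partial/\partial u_j$, with coefficients in $\CC$, then $w(g)\le w(\Theta g)+k\iota$ for all $g\in K(u_1,\dots,u_a)$.
\end{Lem}

\begin{proof}
The number $\iota$ does not depend on $\omega$. So we may take for $\omega$ a wedge of logarithmic differentials with $A_{w|_K}(\omega)=0$. Then $\iota=A_w(\Omega)\ge0$. Put $g_j=u_j\partial g/\partial u_j$ and suppose $g_j\ne0$. Replacing $\dlog u_j$ by $\dlog g$ in $\Omega$ gives the form $(g_j/g)\Omega$. Therefore $w(g_j)-w(g)+\iota\ge0$. The lemma follows by iteration.
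\end{proof}

\section{The log discrepancies and Seshadri constants}\label{sec:first}

Fix a prime divisor $E$ on a resolution $\pi\colon X'\to X$ and a closed point $x\in\pi(E)$. The distribution function of the vanishing orders along $E$ is
\[
\varphi(t):=1-\frac{\vol(\pi^*L-tE)}V=\lim_{m\to\infty}\frac{\dim R_m/F_E^{\lceil mt\rceil}R_m}{\dim R_m}.
\]
The first step bounds it from below.

\begin{Prop}\label{prop:first}
Let $0<\varepsilon<\varepsilon_x$ be rational. Then for every $t\ge0$,
\[
\int_0^t\varphi(s)\,ds\ge\Big(\frac\varepsilon{\lambda_x}\Big)^n\Big(t-\frac{\varepsilon A(E)}{n+1}\Big).
\]
\end{Prop}

\begin{proof}
We first approximate $\ord_E$ by valuations centered at $x$. We may assume that $E$ is smooth. Choose a closed point $y\in E$ over $x$, and local coordinates $u_1,\dots,u_n$ at $y$ with $E=\{u_1=0\}$. For $\eta>0$, let $w$ be the monomial valuation with weights $(1,\eta,\dots,\eta)$. It is centered at $x$ on $X$, and $w\ge\ord_E$ on $\OO_{X,x}$. For each prime divisor $D\ne E$ on $X'$ we have $w(D)\to0$ as $\eta\to0$. Hence
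\[
A(w)=1+(n-1)\eta+w(K_{X'/X})\longrightarrow A(E).
\]

The surjection $R_m\to Q_{m\varepsilon}$ maps $F_E^jR_m$ into $F_w^jQ_{m\varepsilon}$. Thus
\[
\sum_{j=1}^{\lfloor mt\rfloor}\dim R_m/F_E^jR_m\ \ge\ \lfloor mt\rfloor\dim Q_{m\varepsilon}-\sum_{j\ge1}\dim F_w^jQ_{m\varepsilon}.
\]
Divide by $m\dim R_m$ and let $m\to\infty$. The left side tends to $\int_0^t\varphi$ by dominated convergence. The ratio $\dim Q_{m\varepsilon}/\dim R_m$ tends to $\varepsilon^n\vol(v_x)/V=(\varepsilon/\lambda_x)^n$. So Fact \ref{fact:XZ} gives the assertion with $A(w)$ in place of $A(E)$. Finally let $\eta\to0$.
\end{proof}

\section{Estimates of the expected vanishing orders}\label{sec:second}

We keep the notation of Section \ref{sec:first}. The second step is the following inequality.

\begin{Thm}\label{Thm:ineq}
Let $0\le\varepsilon\le\varepsilon_x$ and put $\kappa:=n(1-\varepsilon/\lambda_x)$. Then
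\begin{equation}\label{eq:main}
(\kappa+1)\,S(E)\le\kappa\,T(E)+\frac\varepsilon{n+1}A(E).
\end{equation}
\end{Thm}

\noindent
For $\varepsilon=0$ this is $S\le\frac n{n+1}T$. For $(\PP^n,-K_{\PP^n})$ and $\varepsilon=n+1$ it is $S\le A$, which is an equality for every toric divisor over $\PP^n$.

\begin{proof}
By continuity, we may assume that $\varepsilon$ is rational and $0<\varepsilon<\varepsilon_x$. Write $T=T(E)$ and $r=\varepsilon/\lambda_x\in(0,1)$.

Let $\Delta\subset\mathbb R^n$ be the Okounkov body of $\pi^*L$ for a flag beginning with $E$. Since $\pi^*L$ is semiample, the first coordinate $p_1$ maps $\Delta$ onto $[0,T]$. By \cite[Theorem 4.26]{LM09},
\[
\varphi(t)=\vol(\Delta\cap\{p_1\le t\})/\vol(\Delta).
\]
By the Brunn--Minkowski inequality, $\varphi^{1/n}$ is a concave increasing homeomorphism $[0,T]\to[0,1]$. Its inverse $g$ is convex. Put $d\rho=nu^{n-1}du$. Then
\[
S(E)=\int_0^1g\,d\rho,\qquad
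\int_0^{g(r)}\varphi(s)\,ds=r^ng(r)-\int_0^rg\,d\rho.
\]
Proposition \ref{prop:first} with $t=g(r)$ therefore gives
\begin{equation}\label{eq:mean}
\mu:=r^{-n}\int_0^rg\,d\rho\le\frac{\varepsilon A(E)}{n+1}.
\end{equation}

The barycenter of $\rho$ on $[0,r]$ is $u_0=nr/(n+1)$. Let $\ell$ be the affine function with $\ell(u_0)=\mu$ and $\ell(1)=T$. Then $g$ and $\ell$ have the same $\rho$-integral over $[0,r]$. By Jensen's inequality $g(u_0)\le\ell(u_0)$, and $g(1)=\ell(1)$. So $g\le\ell$ on $[u_0,1]$, which contains $[r,1]$. We conclude that
\[
S(E)\le\int_0^1\ell\,d\rho=\ell\Big(\frac n{n+1}\Big)=\frac{\mu+n(1-r)T}{1+n(1-r)}.
\]
Together with (\ref{eq:mean}), this is (\ref{eq:main}).
\end{proof}

\section{Unstable Fano manifolds with large $\alpha$-invariants}\label{sec:ex}

The construction depends on four integers $i,k,M,s$. Take $i\ge2$ and $k\ge3i+1$ with $k\equiv1\pmod i$, and put
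\[
q:=3(3^i-1),\quad N:=3^k,\quad R:=\frac{N-3}q,\quad e:=q(2R-1),\quad a:=\frac e2.
\]
Then $q\ge24$ is divisible by $6$, and $N=a+\frac q2+3$. The number $R$ is an integer, and $R\ge3^{2(k-1)/3}\ge8k+6$. Take $M\ge1$ and $0\le s\le R-2$, and put
\[
b:=M(N-1),\qquad h:=\frac{2q}{e-2q}=\frac2{2R-3},\qquad\tau:=1-sh\in(0,1].
\]

\subsection{The base}
We need a group which has many invariants in the large degrees divisible by $2q$, but whose invariant divisors have very mild singularities.

Index the coordinates of $\CC^N$ by $\mathbb F_3^k$. The Heisenberg group $\mathcal H\subset\GL_N(\CC)$ is generated by the translations of the indices and by the multiplications by the characters of $\mathbb F_3^k$. It acts irreducibly and has exponent $3$. Its quotient by the scalars $\mu_3$ is $\mathbb F_3^{2k}$.

\begin{Lem}\label{Lem:free}
For $d\ge8k+4$, the $\mathcal H$-invariant forms of degree $3d$ have no common zero in $\PP^{N-1}$.
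\end{Lem}

\begin{proof}
Fix $Z\in\CC^N\setminus\{0\}$. The abelian group $\mathcal H/\mu_3$ acts on the cubic forms. Let $\Sigma$ be the set of its characters $\chi$ for which some cubic $f$ with $f\circ\gamma=\chi(\gamma)f$ for all $\gamma$ does not vanish at $Z$. It is a nonempty subset of an $\mathbb F_3$-vector space of dimension $2k$.

We claim that the affine span of $\Sigma$ contains the trivial character. Otherwise there are $\gamma\in\mathcal H$ and $c\ne1$ with $\chi(\gamma)=c$ for all $\chi\in\Sigma$. Then $f(\gamma Z)=cf(Z)$ for every cubic $f$, so $\gamma Z=\zeta Z$ with $\zeta^3=c$. This contradicts $\gamma^3=1$.

Hence $\prod\chi_j^{n_j}=1$ for at most $2k+1$ elements $\chi_j\in\Sigma$ and some $n_j\in\{0,1,2\}$ with $d_1:=\sum n_j\equiv1\pmod3$. This gives an invariant of degree $3d_1$ which does not vanish at $Z$, where $d_1\le4k+2$. The cube of a semi-invariant cubic gives one of degree $9$. Every $d\ge2d_1$ is a nonnegative integral combination of $d_1$ and $3$.
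\end{proof}

\begin{Lem}\label{Lem:irr}
Let $G_0\subset\GL_{r+1}(\CC)$ be a finite irreducible group, and let $Z$ be a smooth projective variety with trivial action. Let $D$ be a $G_0$-invariant effective $\QQ$-divisor on $\PP^r\times Z$ of degree less than $2$ on $\PP^r$. Then the multiplier ideal $\mathcal J(D)$ is the pull-back of an ideal on $Z$.
\end{Lem}

\begin{proof}
Let $\mathrm{pr}$ be the projection to $Z$. Relative Nadel vanishing gives $R^j\mathrm{pr}_*(\mathcal J(D)(1-j))=0$ for $1\le j\le r$. By relative Castelnuovo--Mumford regularity \cite[Example 1.8.24]{Laz04}, the sheaf $\mathcal J(D)(1)$ is generated by its direct image. This direct image is a $G_0$-stable submodule of $H^0(\OO_{\PP^r}(1))\otimes\OO_Z$. By Burnside's theorem, $G_0$ spans the full matrix algebra. So the submodule is $H^0(\OO_{\PP^r}(1))\otimes\mathcal I$ for an ideal $\mathcal I\subset\OO_Z$.
\end{proof}

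Put $p:=2q/3$. Let $\Gamma$ be the finite group of monomial matrices whose entrywise $p$-th power lies in $\mathcal H$. The $\Gamma$-invariant polynomials are the $g(z_1^p,\dots,z_N^p)$ with $g$ invariant under $\mathcal H$. The group $\Gamma^M$ acts on
\[
W:=(\PP^{N-1})^M,\qquad H:=\OO_W(1,\dots,1).
\]
Let $W^\circ\subset W$ be the open torus.

\begin{Lem}\label{Lem:base}
{\rm(i)} For $d\ge R-2$, the $\Gamma^M$-invariant sections of $2qdH$ have no common zero.\\
{\rm(ii)} Let $f\ne0$ be a $\Gamma^M$-invariant section of $dH$, for any $d\ge0$. Let $w$ be a divisorial or trivial valuation whose center meets $W^\circ$. Then $w(f)\le\frac{3d}{4q}A_W(w)$.
\end{Lem}

\begin{proof}
Part (i) follows from Lemma \ref{Lem:free}, as $3p=2q$. For (ii), write $f=g(z^p)$, where $g$ is $\mathcal H^M$-invariant of degree $d/p$ on each factor. Let $c>0$ be rational with $cd/p<2$. By Lemma \ref{Lem:irr}, the zero set of $\mathcal J(c\,\mathrm{div}(g))$ is stable under an arbitrary change of any one of the $M$ components of a point. It is not all of $W$, so it is empty. The map $z\mapsto z^p$ is \'etale on $W^\circ$. Hence $(W^\circ,c\,\mathrm{div}(f))$ is klt, which gives $w(f)\le\frac d{2p}A_W(w)$.
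\end{proof}

\subsection{The construction}
Consider the smooth toric varieties
\[
Y':=\PP_W(\OO\oplus\OO(qH)),\qquad Y:=Y'\times_W\PP_W(\OO\oplus\OO(H)^{\oplus a}),
\]
where we use Grothendieck's convention. Let $U'$ and $U$ be the tautological classes of the first and the second factor. The fibre coordinates have the following classes:
\[
y_0:\ U',\qquad y_1:\ U'-qH,\qquad x_0:\ U,\qquad x_1,\dots,x_a:\ U-H.
\]
Hence $-K_Y=(a+1)U+2U'+(3-\frac q2)H$. Let $B\subset Y$ be defined by
\begin{equation}\label{eq:F}
F:=x_0^ey_0y_1+\sum_{j=1}^aP_j\,x_j^e+\sum_{j=1}^{s+1}Q_j\,x_0^{2q}x_j^{e-2q}.
\end{equation}
Here each $P_j$ and each $Q_j$ has the form $gy_0^2+g'y_1^2$, where $g$ and $g'$ are general $\Gamma^M$-invariant sections of multiples of $H$. Their degrees are $(e-q,e+q)$ for $P_j$, and $(e-3q,e-q)$ for $Q_j$. Thus $B\sim eU+2U'-qH$.

All these degrees have the form $2qd$ with $d\ge R-2$. By Lemma \ref{Lem:base}~(i), the $P_j$ and $Q_j$ move in base point free systems on $Y'$. By Bertini's theorem,
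\begin{equation}\label{eq:snc}
\mathrm{div}\Big(y_0y_1\prod P_j\prod Q_j\Big)\text{ is a reduced simple normal crossing divisor on }Y'.
\end{equation}
The linear system spanned by the possible $F$ has base locus $\{x_1=\dots=x_a=y_0y_1=0\}$. Along this locus the first term of (\ref{eq:F}) has nonzero differential, and the other terms vanish to order at least two. So $B$ is smooth, again by Bertini's theorem.

Let $\psi\colon X\to Y$ be the double cover $t^2=F$. It is smooth of dimension $a+b+1$, and
\[
-K_X=\psi^*L,\qquad L:=-K_Y-\tfrac12B=U+U'+3H.
\]
The class $L$ is ample and base point free, so the same is true of $-K_X$.

The polynomial $F$ is invariant under the following commuting actions on the coordinates:
\begin{itemize}
\item the action of $\Gamma^M$ on the coordinates of $W$;
\item $x_j\mapsto\zeta x_j$ with $\zeta^q=1$, separately for each $j\ge1$;
\item $\sigma\colon(x_0,y_1)\mapsto(\zeta x_0,-y_1)$, with $\zeta$ a primitive $2q$-th root of unity.
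\end{itemize}
For $\sigma$ we use that $e/q$ is odd. Together with $t\mapsto-t$, these generate a finite group $G\subset\Aut(X)$.

\subsection{Estimation of the $\alpha$-invariant}

\begin{Prop}\label{prop:alpha}
$\alpha_G(X)\ge1-\tau/e$.
\end{Prop}

\begin{proof}
Put $c=1-\tau/e$. By averaging a member of an invariant linear system, it is enough to treat invariant divisors. A multiple of such a divisor is defined by a polynomial $f\in H^0(Y,lL)$ which is invariant under the actions above. Put $D=\frac1l\mathrm{div}(f)$. By \cite[Proposition 5.20]{KM98}, we must show that $\gamma:=\lct(Y,\frac12B;D)\ge c$.

Suppose that $\gamma<c$. Then $(Y,\frac12B+\gamma D)$ is log canonical and $-(K_Y+\frac12B+\gamma D)$ is ample. Such a pair has a unique minimal log canonical center \cite[Theorem 6.6]{Amb03}, which is therefore invariant. Its image in each factor $\PP^{N-1}$ is irreducible and $\Gamma$-invariant. Since $\Gamma$ permutes the coordinate hyperplanes transitively, the image lies in none of them. Let $w$ be a log canonical place with this center. Then $w(D)>0$, and we reach a contradiction once we prove
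\begin{equation}\label{eq:goal}
\tfrac12w(F)+c\,w(D)\le A_Y(w).
\end{equation}

\emph{Step 1: decomposition of $A_Y(w)$.}
The generic point of the center lies over $W^\circ$, where $Y$ is $W^\circ\times\PP^1\times\PP^a$. The value of $w$ on a section means its value on a local equation. Put
\[
\xi_j:=w(x_j),\qquad\xi:=\max_{0\le j\le a}\xi_j,\qquad\eta:=w(y_0)+w(y_1).
\]
Let $w'$ and $w''$ be the restrictions of $w$ to $\CC(Y')$ and $\CC(W)$. Take a nowhere vanishing top form $\omega$ on $W^\circ$, and put
\[
\omega'=\omega\wedge\dlog\frac{y_1}{y_0},\qquad
\Omega=\omega'\wedge\dlog\frac{x_1}{x_0}\wedge\dots\wedge\dlog\frac{x_a}{x_0}.
\]
Define
\[
A_0:=A_{w''}(\omega)=A_W(w''),\quad A_1:=A_{w'}(\omega')-A_0,\quad A_2:=A_w(\Omega)-A_{w'}(\omega').
\]
These numbers are nonnegative by Lemma \ref{Lem:der}, and
\begin{equation}\label{eq:A}
A_{Y'}(w')=\eta+A_0+A_1,\qquad A_Y(w)=\sum_{j=0}^a\xi_j+\eta+A_0+A_1+A_2.
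\end{equation}
Put $\theta_j=x_j\partial/\partial x_j$. On forms of a fixed degree in $x$, the operator $\theta_0$ is a constant minus $\theta_1+\dots+\theta_a$. So by Lemma \ref{Lem:der}, a polynomial of degree $d$ in $\theta_0,\dots,\theta_a$ lowers the value of $w$ on a section by at most $dA_2$. Likewise, a polynomial of degree $d$ in $y_1\partial/\partial y_1$ lowers the value of $w'$ by at most $dA_1$.

\emph{Step 2: the divisor $D$.}
Write $f=\sum_If_Ix^I$ with $I=(I_0,\dots,I_a)$ and $|I|=l$. Fix $I$ with $f_I\ne0$. In every term of $f$, the exponents of $x_1,\dots,x_a$ are divisible by $q$. Put $d=\lfloor l/q\rfloor$. The operator
\[
\binom{d-(\theta_1+\dots+\theta_a)/q}{d-(I_1+\dots+I_a)/q}\prod_{j=1}^a\binom{\theta_j/q}{I_j/q}
\]
has degree $d$ and sends $f$ to $f_Ix^I$. Indeed, on each term of $f$ the upper entries are nonnegative integers with sum $d$, and so are the lower ones. Hence
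\[
w(f)\le w'(f_I)+l\xi+\tfrac lqA_2.
\]
By $\sigma$-invariance, the exponents of $y_1$ in $f_I$ all have the same parity. So a polynomial of degree at most $l/2$ in $y_1\partial/\partial y_1$ isolates a nonzero term $g\,y_0^{l-j}y_1^j$ of $f_I$. This gives
\[
w'(f_I)\le w''(g)+l\eta+\tfrac l2A_1.
\]
The coefficient $g$ is a $\Gamma^M$-invariant section of degree $3l+(l-I_0)+qj\le(q+4)l$. Since $q\ge24$, Lemma \ref{Lem:base}~(ii) gives $w''(g)\le\frac78lA_0$. Altogether,
\begin{equation}\label{eq:D}
w(D)\le\xi+\eta+\tfrac78A_0+\tfrac12A_1+\tfrac1qA_2.
\end{equation}

\emph{Step 3: the branch divisor.}
For $j>s+1$ we have $\theta_jF=eP_jx_j^e$. For $1\le j\le s+1$, the variable $x_j$ occurs in $F$ with the three exponents $0,e-2q,e$. The variable $x_0$ occurs with the three exponents $0,2q,e$. So each of the remaining terms of (\ref{eq:F}) is isolated by an operator of degree two. We obtain
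\begin{align}
w(F)&\le e\xi_j+w'(P_j)+d_jA_2&&(1\le j\le a),\label{eq:P}\\
w(F)&\le(e-2q)\xi_j+2q\xi_0+w'(Q_j)+2A_2&&(1\le j\le s+1),\label{eq:Q}\\
w(F)&\le e\xi_0+\eta+2A_2,\label{eq:mid}
\end{align}
where $d_j=2$ for $j\le s+1$ and $d_j=1$ otherwise.

Choose $j_0$ with $\xi_{j_0}=\xi$. We add these inequalities with weights of total $\frac12$. If $j_0=0$, give the weight $1/e$ to each inequality (\ref{eq:P}). If $j_0\ge1$, choose a subset $J\subset\{1,\dots,s+1\}\setminus\{j_0\}$ with $s$ elements, and give the weight
\begin{itemize}
\item $1/e$ to (\ref{eq:P}) for $j\notin J\cup\{j_0\}$,
\item $1/(e-2q)$ to (\ref{eq:Q}) for $j\in J$,
\item $\tau/e$ to (\ref{eq:mid}).
\end{itemize}
In the second case the total weight is $(a-1+sh+\tau)/e=\frac12$, and the coefficient of $\xi_0$ is $sh+\tau=1$.

In both cases, the inequalities containing $2A_2$ have total weight at most $(s+2)/(e-2q)\le1/q$. By (\ref{eq:snc}) and (\ref{eq:A}), we also have
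\[
\sum_jw'(P_j)+\sum_jw'(Q_j)\le A_0+A_1.
\]
Therefore
\begin{equation}\label{eq:B}
\tfrac12w(F)\le\sum_{j=0}^a\xi_j-\xi+\frac\tau e\,\eta+\frac{A_0+A_1}{e-2q}+\Big(\frac12+\frac1q\Big)A_2.
\end{equation}

Now add $c$ times (\ref{eq:D}) to (\ref{eq:B}). The coefficient of $\xi$ is $c-1<0$, and that of $\eta$ is $1$. The coefficients of $A_0$, $A_1$ and $A_2$ are less than $1$. In view of (\ref{eq:A}), this proves (\ref{eq:goal}).
\end{proof}

\subsection{Instability}

\begin{Prop}\label{prop:unstable}
Put $\vartheta:=\dfrac{(q+4)(e+q)}{q(b+2)}$. If $\tau>h+\vartheta$, then $X$ is K-unstable.
\end{Prop}

\begin{proof}
Let $v$ be the monomial valuation along $\{x_1=\dots=x_a=y_1=0\}\subset Y$ with
\[
v(x_j)=1+h\ \ (1\le j\le s+1),\qquad v(x_j)=1\ \ (j>s+1),\qquad v(y_1)=e.
\]
It is divisorial, and $v(F)=e$ because $(e-2q)(1+h)=e$. Let $\tilde v$ be an extension of $v$ to $\CC(X)$. Then
\[
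A_X(\tilde v)=A_Y(v)-\tfrac12v(F)=e+(s+1)h=e+1+h-\tau.
\]

To bound $S(\tilde v)$, we use in (\ref{eq:basis}) the monomial basis of
\[
H^0(X,-lK_X)=H^0(Y,lL)\oplus t\,H^0(Y,lL-\tfrac12B).
\]
If a monomial has total degree $lu_1$ in $x_1,\dots,x_a$ and degree $lu_2$ in $y_1$, its value is at least $l(u_1+eu_2)$. Its degree on each factor of $W$ is $l(3+u_1+qu_2)+O(1)$. So, for both summands, the distribution of $(u_1,u_2)$ converges to the probability measure on $[0,1]^2$ with density proportional to
\[
u_1^{a-1}(3+u_1+qu_2)^b.
\]
Writing $\mathbb E$ for the mean, we have $S(\tilde v)\ge\mathbb E(u_1+eu_2)$.

The probability density proportional to $(C-u)^b$ on $[0,C]$ has mean $C/(b+2)$. Multiplying it by a nonincreasing function and normalizing does not increase the mean. Apply this to $u=1-u_1$ with $u_2$ fixed, where $C\le q+4$, and to $u=1-u_2$ with $u_1$ fixed, where $C\le(q+4)/q$. We get
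\[
\mathbb E(1-u_1)\le\frac{q+4}{b+2},\qquad\mathbb E(1-u_2)\le\frac{q+4}{q(b+2)}.
\]
Hence $S(\tilde v)\ge e+1-\vartheta>A_X(\tilde v)$, and Fact \ref{fact:val} applies.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $E$ be a $G$-invariant prime divisor over $X$, where $G$ may be trivial. Let $x$ be a closed point of its center, and write $\alpha=\alpha_{G,x}(X)>0$. Take $\varepsilon=\varepsilon_x$ if $\lambda_x<n+1$, and $\varepsilon=0$ otherwise. Put
\[
\kappa=n\Big(1-\frac\varepsilon{\lambda_x}\Big),\qquad\beta=1-\frac\varepsilon{n+1}>0.
\]
Then $\kappa=\beta\nu_x$. Theorem \ref{Thm:ineq} and (\ref{eq:alphaT}) give
\begin{equation}\label{eq:final}
(\kappa+1)\Big(1-\frac{S(E)}{A(E)}\Big)\ge\kappa+\beta-\frac\kappa\alpha=\beta\Big(\nu_x+1-\frac{\nu_x}\alpha\Big).
\end{equation}
By assumption the right side is positive (resp.\ nonnegative). We conclude by Fact \ref{fact:val}.
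\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:degree}]
We may take $\varepsilon=1$ in the previous proof. Then $\kappa=n(1-V^{-1/n})$ and $\beta=\frac n{n+1}$, so (\ref{eq:final}) holds with $\nu$ in place of $\nu_x$. This proves the first assertion.

The function $(n+1)(1-\exp(-u/n))-u$ attains its maximum at $u=n\log(1+\frac1n)$, and the maximum is $1-n\log(1+\frac1n)\le\frac1{2n}$. Hence $\nu\le\log V+\frac1{2n}$, and so $\frac\nu{\nu+1}<1-\frac1{2+\log V}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
(i) Let $n$ be large. Choose $i$ with $3^{4i}\le n<3^{4i+4}$, and put
\[
k=3i+1,\qquad M=\Big\lfloor\frac{n-a-1}{N-1}\Big\rfloor.
\]
Up to bounded factors, $q$ is $n^{1/4}$, both $e$ and $N$ are $n^{3/4}$, and $h$ is $n^{-1/2}$. Moreover $b=n-O(n^{3/4})$. Therefore
\[
\vartheta=\frac en\big(1+O(n^{-1/4})\big).
\]
The inequality $\tau>h+\vartheta$ holds for $s=0$. It fails for $s=R-2$, where $\tau=h/2$. Take the largest $s$ for which it holds, so that $\tau\le2h+\vartheta$. By Propositions \ref{prop:alpha} and \ref{prop:unstable}, the manifold $X$ is K-unstable, and $\alpha_G(X)\ge c:=1-\tau/e$, where
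\[
\frac\tau e\le\frac{2h+\vartheta}e=\frac1n+O(n^{-5/4}).
\]

We have $\dim X=a+b+1\le n$, and it remains to raise the dimension to $n$. Replace $X$ by $\PP^1\times X$, and $G$ by the image of $G_0\times G$, where $G_0\subset\GL_2(\CC)$ is the quaternion group. The product is K-unstable, since a divisor $\PP^1\times E$ has the same invariants $A$ and $S$ as $E$. Its anticanonical system is base point free.

Let $D\sim_\QQ-K_{\PP^1\times X}$ be effective and invariant, and let $0<\gamma<c$ be rational. By Lemma \ref{Lem:irr}, the ideal $\mathcal J(\gamma D)$ is pulled back from $X$. On a general fibre $\{\mathrm{pt}\}\times X$ it restricts to the multiplier ideal of the restriction of $\gamma D$ \cite[Theorem 9.5.35]{Laz04}, which is trivial because $\alpha_G(X)\ge c$. So $\mathcal J(\gamma D)$ is trivial, and the product also has equivariant $\alpha$-invariant at least $c$. Repeating this step proves (i).

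(ii) Take $i=2$, $M=3$, $s=0$ and any odd $k\ge7$. Then
\[
q=24,\qquad\tau=1,\qquad e=2N-30\ge4344,\qquad n:=\dim X=2e+43.
\]
We have $\vartheta=\frac76\cdot\frac{2N-6}{3N-1}<\frac79$ and $h\le\frac2{179}$. So $X$ is K-unstable and $\alpha_G(X)\ge1-1/e$. Counting monomials as in Proposition \ref{prop:unstable} gives
\[
V=2L^n\le2\cdot\frac{n!}{a!\,((N-1)!)^3}\cdot28^b\le2\cdot5^n\cdot28^n.
\]
Hence $\log V\le4.95(2e+43)+1\le10e$, and $\alpha_G(X)\ge1-10/\log V$. Finally, $\alpha_G(X)\ge1-1/e$ tends to $1$ as $k\to\infty$, so $V\to\infty$ by Corollary \ref{Cor:degree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:best}]
A K\"ahler--Einstein Fano manifold is K-semistable \cite{Don05}. So Fact \ref{fact:tian} and Theorem \ref{Thm:sharp}~(i) give
\[
\frac n{n+1}-Cn^{-5/4}\le c_n\le\frac n{n+1}
\]
for all large $n$.
\end{proof}

\end{document}
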